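# Three Neighbors Suffice: Screening Agents Who Search Locally

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much does a designer lose when the agent can only compare an option with a few neighboring options? Yang and Dworczak (2026) show that she is severely constrained if the menu is a line on which every local optimum must be global. We show that one more neighbor, together with an arbitrarily small set of exceptional types, removes the constraint. For any expected-utility preferences and any type distribution, every finite menu can be approximated by one in which each option has at most three neighbors and all but an $\varepsilon$ fraction of types have a unique local optimum. The number three does not depend on the dimension of the type space. For a monopolist with $n\ge2$ goods we find two sharp thresholds. If the buyer stops at the local optimum that is worst for the seller, a binary tree approaches the unconstrained optimal revenue, while a line guarantees no positive fraction of it. If no exceptional types are allowed, $n+1$ neighbors approach the optimal revenue, while $n$ neighbors guarantee no positive fraction. The main construction adapts Kakeya–Nikodym sets.

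**Keywords:** Multidimensional screening, searchable menus, local search, taxation principle, simplicity, Nikodym sets

## 1 Introduction

The taxation principle lets a designer replace any single-agent mechanism with a menu. It presumes that the agent can find her best option, which is a strong presumption when types are multidimensional. Optimal menus for several goods are generically infinite (Lahr, Niemeyer, and Pycia 2026), and small menus can lose almost all of the revenue (Briest, Chawla, Kleinberg, and Weinberg 2015; Hart and Nisan 2019). What can be implemented if the agent only compares the option in front of her with a few others?

Yang and Dworczak (2026) study this question for menus arranged on a line. They call a menu ***searchable*** if every type's local optima are global. They show that a monopolist with $n$ goods who must offer such a menu can do no better than an upgrade menu with at most $n$ tiers. This suggests that the agent's need to navigate a menu could explain why observed menus are simple. They close with two theoretical questions. What happens under other search structures, such as trees? And would a designer choose a searchable menu voluntarily if the agent might stop at any local optimum?

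Our main result is a taxation principle for local search (Theorem 1). Take any finite menu, any expected-utility preferences, and any type distribution. Lotteries over the menu can be arranged on a graph of degree three so that all but an $\varepsilon$ fraction of types have exactly one local optimum. That optimum is almost the option the type would have chosen originally. Neither the number of options nor the dimension of private information affects the degree. Since the theorem approximates outcomes, it applies whatever the designer's objective is, and it needs no transfers.

There is an apparent obstruction. The types for whom a given option is locally optimal are described by three linear inequalities. In high dimensions, such a set stretches across the type space. Any option that attracts its intended types therefore also traps types with very different tastes. These traps cannot be removed. We show that they can be made to overlap, so that nearly all of them fall on one small set of types.

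We then turn to the multiproduct monopolist. A seller who expects the buyer to stop at the cheapest local optimum can approach the unconstrained optimal revenue with a binary tree. With two neighbors per option, she may get almost none of it (Theorem 2). If the menu must instead be searchable for almost every type, the threshold moves from three neighbors to $n+1$, and below it the loss can again be nearly total (Theorem 3). Hence, with $k\ge3$ neighbors, searchability is costless for every distribution if and only if $k$ exceeds the number of goods (Corollary 3).

**Related Literature.** The closest paper is Yang and Dworczak (2026). The worst-case criterion that they propose, and that we adopt, follows Li and Dworczak (2021). Zhang (2026) defines a local-improvement criterion for general neighbor relations and asks which rules can be implemented subject to it. Other notions of simplicity limit contingent reasoning (Li 2017; Pycia and Troyan 2023) or the number of operations needed to find the best option (Babaioff, Dobzinski, and Kupfer 2023).

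Greedy search on graphs is also studied in vector retrieval. Search succeeds for all queries on the Delaunay graph (see Bruch 2024), and the positive half of Theorem 3 rests on the same classical geometry. Diwan et al. (2024) and Lu (2026) prove that large degrees are necessary in high dimensions. In those papers the points are given, whereas our designer may add lotteries.

Our main tool comes from geometric measure theory. Extending an example of Nikodym (1927), Davies (1952) showed that a measurable plane set can be covered by lines without increasing its measure. Falconer (1986) treated higher dimensions. Lemma 2 is a finite version of these covering theorems, and Lemma 4 is a packing counterpart. We prove both with digit expansions of the kind used by Sawyer (1987) and Keich (1999). Lemma 3 uses the approachability argument of Blackwell (1956) with an exponential potential. Our negative results use types of widely separated magnitudes, as in Briest et al. (2015) and Hart and Nisan (2019). They bound revenue by a sum of gaps, as in Psomas, Schvartzman, and Weinberg (2022).

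Section 2 sets up the model, Section 3 states the main theorem, Section 4 treats monopoly pricing, and Section 5 concludes. Complete proofs are in Appendix A.

## 2 Model

**Preliminaries.** A ***menu*** is a finite set $\mathcal M$ of $m\ge2$ options. These may be priced bundles, ordeal requirements, income–consumption pairs, or anything else. A ***type*** is a non-constant vector $v\in\mathbb R^{\mathcal M}$ of utilities, and it evaluates a lottery $z\in\Delta(\mathcal M)$ by $v\cdot z$. Its ***favorites*** are the options $x$ that maximize $v_x$. Types are drawn from an arbitrary Borel distribution $\mu$.

**Layouts.** A ***layout*** is a finite undirected graph whose vertices are labeled with lotteries. Its ***degree*** is the largest number of neighbors of any vertex. A finite ordered menu in the sense of Yang and Dworczak is a layout on a path.

**Searchability.** A vertex is a ***local maximum*** for a type if she weakly prefers it to each of its neighbors. A layout is ***searchable*** for a type if each of her local maxima is a global maximum. It is ***single-peaked*** for her if she has exactly one local maximum, which is a stronger property. Under ***greedy search***, the agent moves to a best neighbor for as long as doing so strictly raises her utility.

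## 3 A Taxation Principle for Local Search

**Theorem 1.** *For every menu $\mathcal M$, type distribution $\mu$, and $\varepsilon>0$, there is a layout of degree at most three such that, for every type in a set of probability at least $1-\varepsilon$:*

*(i) the layout is single-peaked;*

*(ii) the lottery at the peak gives probability at least $1-\varepsilon$ to one of her favorites in $\mathcal M$;*

*(iii) from any starting vertex, greedy search reaches a lottery with the property in (ii) within $2m^2$ moves, and visits only such lotteries afterward.*

Section 4 shows that three cannot be replaced by two. It also shows that no dimension-free bound on the degree survives if the exceptional set of types must be null.

### 3.1 Proof Sketch of Theorem 1

**Step 1.** We start with bisection in a changing numeraire. Offer the agent a trade, and then adjust it by $\pm\frac12$ unit of a first numeraire, $\pm\frac14$ unit of a second, and so on, with the numeraire changing slowly. This produces $2^K$ adjusted trades.

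A type who values the numeraires positively and increasingly is nearly indifferent to one of these trades. If her values are positive and decreasing, she is nearly indifferent to at most one. If her value for the numeraire changes sign, the bisection stalls at that point. The values of the adjusted trades then concentrate on a set of measure $O(1/K)$, and she is unlikely to be nearly indifferent to any of them.

**Step 2.** We replace an option that has many neighbors by a binary tree of small perturbations of that option. Each vertex offers one of the adjusted trades in both directions, so it can trap only types who are nearly indifferent to the trade. Increasing numeraires supply enough trades for the tree to terminate. Sign changes protect most of the types who ought to leave.

**Step 3.** These trees may give the types who ought to stay many local maxima. To get a unique peak, we use decreasing numeraires to pack each demand region with thin disjoint cells. Outside a small set of types, each cell is described by two inequalities. It receives its own perturbed option, which needs to be compared with only two others. The trees of Step 2 handle the leftover options, which few types choose.

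### 3.2 Unknown Distributions and Grids

A designer who can randomize over layouts does not need to know $\mu$.

**Corollary 1.** *For every $\mathcal M$ and $\varepsilon>0$, there is a random layout of degree at most three with the following property. For every type $v$, with probability at least $1-\varepsilon$, the layout is single-peaked and its peak yields utility at least $\max_xv_x-\varepsilon(\max_xv_x-\min_xv_x)$.*

The graph can also be taken to be a grid, in which neighbors differ by one unit in one coordinate.

**Corollary 2.** *Properties (i) and (ii) of Theorem 1 can be obtained on the grid $\{1,\dots,N\}^2\times\{1,2\}$ for some $N$.*

Thus two dials and a switch can present any menu. There is no conflict with the block-additivity theorem of Yang and Dworczak, which ties each coordinate of the grid to particular goods and allows no exceptional types.

## 4 Application to Multiple-Good Monopoly Pricing

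An option is now a pair $(q,p)\in[0,1]^n\times\mathbb R$, worth $\theta\cdot q-p$ to a buyer of type $\theta\in\mathbb R^n_+$. A lottery is identified with its mean. As in Yang and Dworczak, $\mu$ has a density, full support, and finite first moments. Every menu and layout must contain the outside option $(0,0)$.

Let $\mathrm{Rev}(\mu)$ be the supremum of revenue over finite menus when the buyer optimizes globally. By the usual approximation with finite submenus, this is also the supremum over all incentive-compatible and individually rational mechanisms.

The ***guarantee*** of a layout is the expected price of the buyer's cheapest local maximum. Let $R_k(\mu)$ be the supremum of guarantees over layouts of degree at most $k$. Let $S_k(\mu)$ be the same supremum over those layouts that are searchable for almost every type. Then
$$S_k(\mu)\le R_k(\mu)\le \mathrm{Rev}(\mu).$$

### 4.1 Two Thresholds

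**Theorem 2.** *(i) For every $n$ and $\mu$, $R_3(\mu)=\mathrm{Rev}(\mu)$. This value is approached by trees of degree at most three. For every $\varepsilon>0$, it is also approached by layouts of degree at most three that are single-peaked with probability at least $1-\varepsilon$.*

*(ii) For every $n\ge2$, $\inf_\mu R_2(\mu)/\mathrm{Rev}(\mu)=0$.*

**Theorem 3.** *(i) For every $n$ and $\mu$, $S_{n+1}(\mu)=\mathrm{Rev}(\mu)$. This value is approached by layouts that are searchable for every type.*

*(ii) For every $n\ge2$, $\inf_\mu S_n(\mu)/\mathrm{Rev}(\mu)=0$.*

For $n\ge2$, the worst-case fraction of the optimal revenue is therefore always zero or one:

| Neighbors | $\inf_\mu S_k/\mathrm{Rev}$ | $\inf_\mu R_k/\mathrm{Rev}$ |
|---|---|---|
| $k=2$ | 0 | 0 |
| $3\le k\le n$ | 0 | 1 |
| $k\ge n+1$ | 1 | 1 |

#### 4.1.1 Proof Sketch of Theorems 2 and 3

For the trees in Theorem 2, let each option lead to a fresh copy of every more expensive option, and reduce the degree as in Step 2 above. For Theorem 3(i), perturb the menu until each demand region is a simplex in homogeneous coordinates.

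The negative results use many groups of types with widely separated magnitudes. The seller extracts revenue from a group only by offering it an allocation that it values more than the allocations of all lower groups. We count how many such improvements fit into $[0,1]^n$. With $n$ neighbors, each demand region contains a segment that runs to the boundary of the type space or to infinity. Each improvement then either uses up a long strip of the available room or leaves little room for later improvements nearby. Both possibilities lower the count by an unbounded factor.

### 4.2 Endogenous Searchability

The two theorems immediately give the following answer to the second question of Yang and Dworczak.

**Corollary 3.** *Let $k\ge3$. If $k\ge n+1$, then $S_k(\mu)=R_k(\mu)$ for every $\mu$. If $k\le n$, then $\inf_\mu S_k(\mu)/R_k(\mu)=0$.*

**Remark 1.** Searchability can also be costly on a line. Let $n=2$, and let $\mu$ approach, weakly and in first moments, the uniform distribution on $\{(1,0),(1,1)\}$. Offer nothing, then good 1 at $1-\delta$, then both goods at $2-2\delta$. For small $\delta$, this guarantees nearly the full surplus.

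By Theorem 2 of Yang and Dworczak, some optimal searchable line has at most two tiers, with the grand bundle on top. To extract nearly the full surplus, its tiers would have to be close to these two. But then the outside option would be a non-global local maximum for types near $(0,3)$.

## 5 Concluding Remarks

**What Searchability Explains.** The requirement that local optima be global restricts screening when search is along a line, or when it is imposed without exceptions and neighbors are scarce. With three neighbors and any positive tolerance for exceptions, it excludes no outcome, up to approximation. A limit on the number of local comparisons therefore cannot, by itself, explain why menus are simple.

**Future Research Directions.** Our layouts are very large, and they rely on the agent responding to very small differences between lotteries. Part (iii) of Theorem 1 bounds the time needed to reach a nearly optimal option, but not the time until the agent stops. It remains open how much can be implemented with three neighbors when the size of the layout is limited, or when the agent ignores gains below a fixed threshold.

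## Appendix A: Omitted Proofs

Write $\mathbf 1$ for the vector of ones and $e_i$ for a coordinate vector. We use two observations repeatedly.

* Suppose that, for each type in a set of probability greater than $\pi$, a property holds for all sufficiently small values of a parameter. By Fatou's lemma, it then holds with probability greater than $\pi$ for every sufficiently small fixed value.
* To ***subdivide*** an edge is to insert vertices whose labels lie, in order, strictly inside the segment between the labels of its ends. This does not change whether an old vertex has a strictly better neighbor. Each new vertex has one, unless the type is indifferent between the ends.

### A.1 Bisection

**Lemma 1.** *Let $c_1,\dots,c_K$ be real numbers with $|c_{k+1}-c_k|\le\eta$. For $\sigma\in\{-1,1\}^K$, let $s_\sigma=\sum_k\sigma_k2^{-k}c_k$.*

*(a) If $0<c_1\le\dots\le c_K$, every point of $[-c_1,c_1]$ is within $2^{-K}c_K$ of some $s_\sigma$.*

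*(b) If $c_1\ge\dots\ge c_K>0$, the open intervals with centers $s_\sigma$ and radius $2^{-K}c_K$ are disjoint and lie in $[-c_1,c_1]$.*

*(c) The set of points within $2^{1-K}|c_K|$ of some $s_\sigma$ has measure at most $6(\min_k|c_k|+2\eta)$.*

*Proof.* (a) Choose each $\sigma_k$ to be the sign of the current remainder. If the remainder has absolute value at most $2^{1-k}c_k$ before step $k$, it has absolute value at most $2^{-k}c_k$ afterward. Since $c_k\le c_{k+1}$, the induction continues.

(b) If $\sigma$ and $\sigma'$ first differ at $j$, then
$$|s_\sigma-s_{\sigma'}|\ge2c_j\Big(2^{-j}-\sum_{j<k\le K}2^{-k}\Big)\ge2^{1-K}c_K.$$
Also $|s_\sigma|+2^{-K}c_K\le c_1$.

(c) Fix $j$. The bound $|c_k|\le|c_j|+(k-j)\eta$ shows that $\sum_{k>j}2^{-k}|c_k|$ and $2^{-K}|c_K|$ are each at most $2^{-j}(|c_j|+2\eta)$. So the set is covered by $2^j$ intervals of radius $3\cdot2^{-j}(|c_j|+2\eta)$, centered at the sums of the first $j$ terms. ∎

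Given a piecewise linear path $f:[0,1]\to\mathbb R^r$ and $w\in\mathbb R^r$, we apply the lemma to $c_k=f\big(\frac{k-1}{K-1}\big)\cdot w$. The resulting sums $s_\sigma(w)$ are linear in $w$. For fixed $f$ and $w$,
$$\text{if } f(t)\cdot w=0\text{ for some }t,\text{ the set in (c) has measure }O(1/K).\tag{1}$$

### A.2 Reducing the Degree

**Lemma 2 (Covering).** *Let $w$ be a random vector in $\mathbb R^r$ and let $\varepsilon>0$. There are a finite set $H\subset[-1,1]^r$ and $\tau\in(0,1]$ such that:*

*(a) for every probability vector $\pi$, some $h\in H$ has $|h\cdot\pi|\le\tau/2$;*

*(b) $\Pr\big(\max_iw_i>0\text{ and }|h\cdot w|\le-\tau\,\mathbf 1\cdot w\text{ for some }h\in H\big)<\varepsilon$.*

*Proof.* Choose $A>1$ so large that the event
$$E=\{\max_iw_i>0\ \text{ and }\ \mathbf 1\cdot w+(A-1)\max_iw_i\le0\}$$
has probability below $\varepsilon/2$. Let $f$ start at $\mathbf 1$, pass through $A^{i-1}(\mathbf 1+(A-1)e_i)$ for $i=1,\dots,r$, and end at $A^r\mathbf 1$. This path is nondecreasing in each coordinate. Draw $\xi$ uniformly from $[-1,1]^r$, define $h_\sigma$ by $h_\sigma\cdot w=\xi\cdot w-s_\sigma(w)$, and put $\tau=2^{1-K}A^r$. By Lemma 1(a), the set $H=\{h_\sigma\}$ satisfies (a) for every $\xi$.

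The event in (b) requires $\max_iw_i>0$ and $\mathbf 1\cdot w\le0$. Fix such a $w$ outside $E$. Then $f(t)\cdot w$ is initially nonpositive and later positive, so it vanishes somewhere. Moreover, $\tau|\mathbf 1\cdot w|=2^{1-K}|c_K|$, and $\xi\cdot w$ has a bounded density. By (1), the probability over $\xi$ that $w$ belongs to the event in (b) tends to zero as $K\to\infty$.

Dominated convergence and Fubini's theorem give $K$ and $\xi$ for which (b) holds. Finally, scale $H$ and $\tau$ down by a common factor. ∎

Consider a rooted tree with a vector $t(a)\in\mathbb R^r$ at each vertex $a$. A non-leaf vertex $a$ is ***stuck*** at $w$ if $t(a)\cdot w\ge0$ and $t(a')\cdot w\le0$ for every child $a'$.

**Lemma 3.** *Let $w$ be a random vector in $\mathbb R^r$ whose coordinates are almost surely nonzero, and let $\varepsilon>0$. There is a finite tree with at most two children per vertex, with $t=0$ at the root and a coordinate vector at each leaf, such that*
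$$\Pr(\max_iw_i>0\text{ and some vertex is stuck})<\varepsilon.$$

*Proof.* Take $H$ and $\tau$ from Lemma 2. Put $\lambda=\tau/4$ and $\Phi(t)=\sum_ie^{-t_i}$.

In the first phase, starting from the root, consider a vertex with $\Phi(t)\ge1$. Let $\pi_i=e^{-t_i}/\Phi(t)$ and choose $h\in H$ with $|h\cdot\pi|\le\tau/2$. Give the vertex two children with vectors $t\pm\lambda h+\lambda\tau\mathbf 1$. If the vertex is stuck, then $|h\cdot w|\le-\tau\mathbf 1\cdot w$, which is controlled by Lemma 2(b). Since $e^s\le1+s+s^2$ for $|s|\le1$,
$$\frac{\Phi(t\pm\lambda h+\lambda\tau\mathbf 1)}{\Phi(t)}\le e^{-\lambda\tau}\Big(1+\frac{\lambda\tau}2+\lambda^2\Big)\le e^{-\lambda\tau/4}.$$
So every branch reaches, at bounded depth, a vector $t$ with $\Phi(t)<1$. All coordinates of this vector are positive.

In the second phase, continue from each such vertex with a chain carrying $t^{(i)}=\sum_{j\ge i}t_je_j$ for $i=1,\dots,r$, where $t^{(1)}=t$. Give the $i$th vertex of the chain a leaf child carrying $e_i$. If that vertex is stuck, then $w_i\le0$ and $t_iw_i=(t^{(i)}-t^{(i+1)})\cdot w\ge0$, where $t^{(r+1)}=0$. Hence $w_i=0$, which has probability zero. ∎

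**Gadgets.** Let $z$ be an interior lottery, let $z_1,\dots,z_r$ be ***targets***, and put $w_i=v\cdot(z_i-z)$. Label the root of the tree with $z$. Label every other vertex $a$ with its parent's label plus $\kappa\sum_it_i(a)(z_i-z)$. For small $\kappa>0$, these labels are lotteries close to $z$. We call the result a ***gadget***.

Moving from a parent to its child $a$ changes utility by $\kappa\,t(a)\cdot w$. Thus a non-leaf vertex can be a local maximum only if it is stuck.

We will join each leaf carrying $e_i$ to a vertex whose label tends to $z_i$ as $\kappa\to0$. For a given type and small $\kappa$, such a leaf is not a local maximum. If $w_i<0$, its parent is better, and if $w_i>0$, its other neighbor is better.

### A.3 Packing

A ***decision tree*** is a finite rooted binary tree in which the two edges below each internal node carry opposite nonzero vectors of $\mathbb R^r$. The ***tests*** of a leaf $\ell$ are the vectors $b_1,b_2,\dots$ on the path to it. Its ***cell*** is
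$$C_\ell=\{w\in\mathbb R^r_{++}:b_j\cdot w>0\text{ for all }j\}.$$
The cells partition the positive orthant up to a null set. A ***wedge*** is a subset of $\mathbb R^r$ defined by two strict homogeneous linear inequalities.

**Lemma 4 (Packing).** *Let $r\ge2$, let $w$ be a random vector in $\mathbb R^r$ with a density, and let $\varepsilon>0$. There is a decision tree with some leaves marked, and for each marked leaf $\ell$ a wedge $S_\ell$ defined by two of its tests, such that each of the following events has probability below $\varepsilon$:*

*(a) $w\in\mathbb R^r_{++}$ and $w$ lies in no marked cell;*

*(b) $w\in S_\ell\setminus C_\ell$ for some marked $\ell$.*

*Proof.* For a measurable cone $C\subseteq\mathbb R^r_+$, let $|C|$ be the fraction of the probability simplex that it occupies. By absolute continuity, there is $\beta>0$ such that $|C|\le\beta$ implies $\Pr(w\in C)<\varepsilon/2$.

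**Step 1.** We claim that there is $\alpha>0$, depending only on $r$ and $\beta$, with the following property. Let $Q$ be the open cone spanned by $r$ linearly independent probability vectors, and let $\varepsilon'>0$. Then there are an open polyhedral cone $W\subseteq Q$ and finitely many wedges $S_\sigma$, with union $S$, such that the sets $W\cap S_\sigma$ are disjoint, none of them meets a hyperplane defining any of the wedges, and
$$|S\cap W|\ge\alpha|Q|,\qquad|S\cap(Q\setminus W)|\le\beta|S\cap W|,\qquad\Pr(w\in S\setminus Q)<\varepsilon'.\tag{2}$$

Use the spanning vectors as a basis. This preserves $\mathbf 1\cdot w$, ratios of volumes, and the existence of a density, so we may assume that $Q=\mathbb R^r_{++}$. For $A>1$, let
$$W=\{w:A^{r-1}w_1>A^{r-2}w_2>\dots>w_r>0\},$$
and let $f$ be the piecewise linear path through $A^{r-1}e_1,A^{r-2}e_2,\dots,e_r$. Put $B=A^{r-1}$, draw a scalar $\xi$ uniformly from $[-B,B]$, and let
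$$S_\sigma=\{w:|\xi\,\mathbf 1\cdot w-s_\sigma(w)|<2^{-K}w_r\}.$$
On $W$, the numbers $c_k$ are positive and decreasing. Lemma 1(b) therefore gives the required disjointness and avoidance of hyperplanes.

For a probability vector $w$, we have $\Pr_\xi(w\in S)\le w_r/B$. By Lemma 1(b), equality holds when $w\in W$. Hence the random variable $Y=|S\cap W|-\beta^{-1}|S\cap(Q\setminus W)|$ satisfies
$$\mathbb E_\xi Y\ge\frac1B\Big(\int_Ww_r-\frac1\beta\int_{Q\setminus W}w_r\Big),$$
where the integrals use the uniform distribution on the simplex. As $A\to\infty$, $W$ increases to $Q$. Fix $A$ so that the right side is positive, and call its value $2\alpha$. Since $Y\le1$, we have $\Pr_\xi(Y\ge\alpha)\ge\alpha$ for every $K$. The event $Y\ge\alpha$ gives the first two inequalities in (2).

Almost every $w\notin Q$ has a negative coordinate and satisfies $\mathbf 1\cdot w\neq0$. If $w_r\le0$, then $w\notin S$. Otherwise $f(t)\cdot w$ changes sign, and (1) gives $\Pr_\xi(w\in S)\to0$. So, for large $K$, we have $\mathbb E_\xi\Pr(w\in S\setminus Q)<\alpha\varepsilon'$. By Markov's inequality, some $\xi$ satisfies all of (2). We discard the wedges that miss $W$.

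**Step 2.** Start with a single unmarked leaf and proceed in rounds. In each round, treat every unmarked leaf with a nonempty cell $C$ as follows.

Choose a cone $Q\subseteq C$ as in Step 1 with $|Q|\ge r^{-r}|C|$. A simplex of maximal volume in the closed cross-section of $C$ provides one. Indeed, by maximality, all barycentric coordinates of points in the cross-section are at most one. The cross-section therefore lies in a copy of that simplex scaled by $-(r-1)$.

Apply Step 1 to $Q$. Below the leaf, append on every branch all the tests that define $W$ and the wedges. Each set $W\cap S_\sigma$ is convex and meets none of their hyperplanes, so it is the cell of one new leaf. Mark that leaf and give it the wedge $S_\sigma$.

Each round multiplies the total volume of unmarked cells by at most $1-\alpha r^{-r}$. Stop when this volume is at most $\beta$, which gives (a).

The event in (b) is contained in the union, over all applications of Step 1, of the sets $S\cap(Q\setminus W)$ and $S\setminus Q$. Because marked cells are disjoint, the former have total volume at most $\beta$, and hence probability below $\varepsilon/2$. The latter have total probability below $\varepsilon/2$ if the $i$th application uses $\varepsilon'=2^{-i-1}\varepsilon$. ∎

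### A.4 Proof of Theorem 1 and Corollaries 1 and 2

Assume $\varepsilon<1$. In Steps 1–4, suppose that $v$ has a density on $\mathbb R^{\mathcal M}$. Any two distinct lotteries then have different utilities almost surely. If $m=2$, a single edge replaces Steps 1–3, so let $m\ge3$ in those steps.

**Step 1: Splitting the options.** For $x\in\mathcal M$, put
$$x^\circ=(1-\varepsilon/2)e_x+\frac{\varepsilon}{2m}\mathbf 1,\qquad w^x=(v_x-v_y)_{y\ne x}.$$
Apply Lemma 4 to each $w^x$ with error $\varepsilon/(8m)$. For a test $b$ in the tree of $x$, let $\hat b=\sum_{y\ne x}b_y(e_x-e_y)$, so that $v\cdot\hat b=b\cdot w^x$. To a leaf $\ell$ with tests $b_1,b_2,\dots$, assign the lottery
$$z_\ell=x^\circ+\sum_j\delta^j\hat b_j.$$
If the paths to $\ell$ and $\ell'$ in the same tree separate at test $j$, then
$$z_\ell-z_{\ell'}=2\delta^j\hat b_j+O(\delta^{j+1}).\tag{3}$$
For small $\delta>0$, these lotteries are distinct and interior, and each gives probability above $1-\varepsilon$ to its option $x$.

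Give a marked leaf two targets. For each of the two tests defining its wedge, choose a leaf whose path separates from it at that test. Give an unmarked leaf all other leaves, in all trees, as targets.

With probability at least $1-\varepsilon/4$, none of the events in Lemma 4 occurs, no test vanishes, and $v$ has distinct coordinates. Fix such a type, and let $x^*$ be her favorite. Then $w^{x^*}$ lies in the cell of a marked leaf $\ell^*$. By (3), $z_{\ell^*}$ is her unique best lottery for small $\delta$.

If $\ell\neq\ell^*$ is a marked leaf in the tree of $x$, then $w^x\notin C_\ell$ and therefore $w^x\notin S_\ell$. One of its two designated tests is negative, so by (3) one of its targets is strictly better. Every unmarked leaf has the strictly better target $\ell^*$.

We can therefore fix $\delta$ so that, with probability above $1-\varepsilon/2$:

* the best leaf $\ell^*$ is marked;
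* every other leaf has a strictly better target;
* leaves from different trees are strictly ranked in the same way as their options.

**Step 2: Reducing the degree.** Replace each unmarked leaf with a gadget for its lottery and its targets, using errors in Lemma 3 that sum to less than $\varepsilon/4$. Replace each marked leaf with the gadget that consists of a root and two children carrying $e_1$ and $e_2$.

Join each gadget leaf carrying $e_i$ to its own new vertex in the gadget of target $i$. Create these new vertices by subdividing an edge that leads into a leaf of that gadget. The ends of such an edge almost surely have different utilities. The resulting graph has degree at most three.

For small $\kappa$, with probability above $1-3\varepsilon/4$, no gadget leaf or subdividing vertex is a local maximum, and no vertex outside the gadget of $\ell^*$ is stuck. The root of $\ell^*$ is then the only possible local maximum. A finite layout has at least one, so (i) and (ii) hold.

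Call the vertices that arise from the tree of $x$ the ***cluster*** of $x$. For small $\kappa$, their labels give probability above $1-\varepsilon$ to $x$. We may also include in the above event that vertices in different clusters are strictly ranked in the same way as their options. All these properties are expressed by finitely many strict inequalities. We can therefore perturb the labels to make them distinct while keeping the probability above $1-\varepsilon$.

**Step 3: Shortening the search.** Subdivide every edge inside a cluster with one or more ***blocks*** of $m-1$ consecutive vertices, keeping all labels distinct. Use the same total number of blocks in each cluster, and number them. For each $i$ and each pair $x\ne y$, join one vertex of block $i$ in cluster $x$ to one vertex of block $i$ in cluster $y$, using every block vertex exactly once. The degree remains at most three, and almost surely no local maximum is created.

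Greedy search never repeats a vertex and cannot stop outside the best cluster. Any path of $2m-2$ vertices inside a cluster contains a whole block. If the cluster is not the best one, this block contains a vertex adjacent to the best cluster, from which greedy search moves to that cluster. The agent thus leaves each inferior cluster within $2m$ moves, always for a better one. This proves (iii).

**Step 4: Grids.** Let the layout have $N$ vertices. In the grid $\{1,\dots,N\}^2\times\{1,2\}$, the sets
$$\{(i,j,1):j\le N\}\cup\{(j,i,2):j\le N\},\qquad i=1,\dots,N,$$
are disjoint, connected, and pairwise adjacent. So our graph is a minor of the grid. A graph that has a minor of degree at most three contains a subdivision of it (Diestel 2017, Section 1.7). Label that subdivision with distinct labels by subdividing edges.

The grid is 2-connected. As long as unlabeled vertices remain, there is therefore a path through unlabeled vertices that joins two distinct labeled vertices. Label it, in order, with unused points of the open segment between the labels of its ends. Almost surely, every added vertex has a strictly better neighbor. The remaining grid edges cannot create local maxima. Thus (i) and (ii) hold on the grid.

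**Step 5: Arbitrary distributions.** Normalize each type so that $\min_xv_x=0$ and $\max_xv_x=1$. Fix $0<\rho\le\varepsilon/6$. Draw independent uniform lotteries $\zeta_x$, and put
$$\tilde x=(1-\rho)e_x+\rho\zeta_x,\qquad\tilde v_x=v\cdot\tilde x.$$
Suppose $v_a=0$ and $v_b=1$, and let $\zeta$ be a uniform lottery. Given its other coordinates, $v\cdot\zeta$ is uniform on an interval of length $\zeta(a)+\zeta(b)$. Its density is thus at most $\mathbb E[1/(\zeta(a)+\zeta(b))]=m-1$. Hence, for every $v$, the vector $\tilde v\in[0,1]^{\mathcal M}$ has density at most $D=((m-1)/\rho)^m$.

Take the layout constructed above for the uniform distribution on $[0,1]^{\mathcal M}$ and error $\varepsilon/(2D)$. Replace each label $z$ by $\sum_xz_x\tilde x$. Type $v$ evaluates the new labels exactly as $\tilde v$ evaluates the old ones.

So, for every $v$, the conclusions hold with probability at least $1-\varepsilon/2$ over the $\zeta_x$, with the maximizer $x$ of $\tilde v$ in place of a favorite. This option receives probability at least $(1-\varepsilon/2)(1-\rho)$ and satisfies $v_x\ge1-2\rho$. The peak therefore yields utility at least $1-\varepsilon$, which proves Corollary 1.

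Given $\mu$, choose $\rho$ so small that, with $\mu$-probability at least $1-\varepsilon/2$, every option with $v_x\ge1-2\rho$ is a favorite. By Fubini's theorem, some realization of the $\zeta_x$ proves Theorem 1. The same relabeling of the grid proves Corollary 2. ∎

### A.5 Proof of Theorem 2(i)

Take a finite menu with revenue close to $\mathrm{Rev}(\mu)$. Deleting all options with nonpositive prices, other than the outside option, does not lower revenue. For small $\eta>0$, transform every option, including the outside option, by
$$(q,p)\mapsto\big(\eta\mathbf 1+(1-2\eta)q,\ (1-2\eta)p\big).\tag{4}$$
This preserves choices and multiplies revenue by $1-2\eta$. List the resulting options as $x_0,\dots,x_{m-1}$ in order of nondecreasing price, so that $x_0=(\eta\mathbf 1,0)$.

**Trees.** Let $z_j$ mix $x_j$, with weight $1-\rho$, and the uniform lottery over these options, with weight $\rho$. Let $T_{m-1}$ be a single vertex labeled $z_{m-1}$. For $j<m-1$, form $T_j$ from a gadget for $z_j$ with targets $z_{j+1},\dots,z_{m-1}$, by joining each leaf with target $z_i$ to the root of a fresh copy of $T_i$. Join the outside option to the root of $T_0$. The result is a finite tree of degree at most three.

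All copies of a gadget carry the same labels, so only $m-1$ exceptional events from Lemma 3 arise. Choose $\rho$, the errors, and then $\kappa$ to be small. With probability close to one, the outside option is worse than $z_0$, and a type whose favorite is $x_i$ has no local maximum in a gadget with index $j<i$.

All her local maxima then cost at least $(1-\rho)$ times the price of $x_i$, less $O(\kappa)$. Since all prices are nonnegative and bounded, the guarantee approaches the revenue of the transformed menu.

**Single-peaked layouts.** Apply Theorem 1 to $x_0,\dots,x_{m-1}$ with error $\varepsilon'$. A positive mass of types has $x_0$ as unique favorite. For small $\varepsilon'$, some vertex is therefore the unique peak of such a type, and its label gives probability at least $1-\varepsilon'$ to $x_0$. As a pair $(q,p)$, this vertex differs from its neighbors.

Subdivide an incident edge very close to that vertex, and attach the outside option to the new vertex. Almost surely, the new vertex is not a local maximum. As $\varepsilon'\to0$, its label tends to $x_0$, so it is strictly better than the outside option with probability tending to one. The layout is thus single-peaked with probability tending to one, and its guarantee tends to the revenue of the transformed menu. ∎

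### A.6 Proof of Theorem 3(i)

Start from the menu (4), raise every price by a small $\pi>0$, and add the outside option. Revenue changes little. All other allocations lie in $(0,1)^n$. For small $\pi$, the outside option is optimal exactly on the simplex $\{\theta\ge0:\eta\mathbf 1\cdot\theta\le\pi\}$.

Let $\Sigma=\{(\theta,s)\in\mathbb R_+^{n+1}:\mathbf 1\cdot\theta+s=1\}$. Represent a type by the point of $\Sigma$ proportional to $(\theta,1)$, and an option by the affine function $q\cdot\theta-ps$. Every affine function on $\Sigma$ has this form for a unique $(q,p)\in\mathbb R^{n+1}$.

Let $F$ be the maximum of the menu's functions, and let $V$ be the set of vertices of its regions of linearity. Perturb the values of $F$ on $V$ slightly and generically, and let $F'$ be their lower convex envelope. By genericity, each affine piece of $F'$ attains the perturbed values at exactly $n+1$ affinely independent points. The regions of linearity of $F'$ therefore triangulate $\Sigma$.

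As the perturbation vanishes, $F'\to F$ uniformly. Any limit of pieces of $F'$ lies below $F$ and touches it at $n+1$ affinely independent points, so it is a piece of $F$. On $V$, the function $F$ vanishes only at the $n+1$ vertices of the outside option's simplex. Hence exactly one piece of $F'$ tends to zero.

Subtract that piece from all pieces. This preserves comparisons and makes that piece the outside option. For a small perturbation, the other pieces have allocations in $(0,1)^n$. Choices converge for almost every type and prices are bounded, so revenue converges.

Join two options if their simplices share a facet. The degree is at most $n+1$. If an option is not optimal for a type, that type strictly violates a facet inequality of its simplex. This facet is not on the boundary of $\Sigma$, so it is shared with a neighbor. The difference between the two options vanishes on the facet's hyperplane and changes sign across it. The type therefore strictly prefers the neighbor. ∎

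### A.7 Proof of Theorems 2(ii) and 3(ii)

Let $d=n-1\ge1$. Constants $C$ depend only on $d$.

#### A.7.1 A Counting Lemma

**Lemma 5.** *Let $0<h\le\lambda\le1$. Let $L_0=0,L_1,\dots,L_I$ be affine functions on $\mathbb R^d$ with all coefficients in $[0,1]$. Suppose that points $y_1,\dots,y_I\in[1,2]^d$ satisfy $L_j(y_j)\ge L_i(y_j)+h^2$ for all $i<j$. Then:*

*(a) $I\le Ch^{-d-2}$;*

*(b) at most $Ch^{-d-1}/\lambda$ indices $j$ admit a point $y'$ with $\|y'-y_j\|\ge\lambda$ and $L_j(y')\ge L_i(y')$ for all $i<j$;*

*(c) at most $C\lambda^2h^{-d-2}$ indices $j$ admit a point $y'$ with $\|y'-y_j\|\le\lambda$ and $L_j(y')\ge L_i(y')$ for all $i$.*

*Proof.* Let $g_j=\max_{i\le j}L_i$, and consider its Moreau envelope
$$E_j(z)=\min_y\big\{g_j(y)+\tfrac12\|z-y\|^2\big\}.$$
On $[0,4]^d$ we have $0=E_0\le E_1\le\dots\le E_I\le4d+1$. Let $b_j$ be the gradient of $L_j$, and put $a_j(z)=L_j(z)-\frac12\|b_j\|^2$. Then
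$$L_j(y)+\tfrac12\|z-y\|^2=a_j(z)+\tfrac12\|z-y-b_j\|^2.\tag{5}$$
Thus $E_j\ge a_j$. Moreover, if $L_j(y)\ge g_{j-1}(y)+h^2/2$ and $\|z-y-b_j\|\le h/2$, then $E_{j-1}(z)\le a_j(z)-h^2/4$. Above each such $z$, the interval $(a_j(z)-h^2/4,\ a_j(z)]$ lies in $(E_{j-1}(z),E_j(z)]$. The subsets of $\mathbb R^{d+1}$ formed by these intervals are disjoint for different $j$.

(a) Taking $y=y_j$ gives, for each $j$, a set of volume at least $h^{d+2}/C$ above $[0,4]^d$. The total volume available is bounded.

(b) The function $L_j-g_{j-1}$ is concave. It is therefore at least $h^2/2$ on the segment of length $\lambda/2$ that starts at $y_j$ and points toward $y'$. Using all $y$ on this segment gives volume at least $\lambda h^{d+1}/C$ above $[0,4]^d$.

(c) If $\|z-y_j-b_j\|\le h/2$, then (5) at $y'$ gives $E_I(z)\le a_j(z)+\frac98\lambda^2$. The set used in (a) then lies between the graphs of $E_I-2\lambda^2$ and $E_I$. Above $[0,4]^d$, this layer has volume at most $C\lambda^2$. ∎

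#### A.7.2 The Distribution

Let $N$ be large and put $J=N^{d+2}$. List the pairs
$$(t,x)\in\{1,\dots,N^2\}\times\{1,1+\tfrac1N,\dots,2-\tfrac1N\}^d$$
as $(t_j,x_j)$, $j=1,\dots,J$, with $t_j$ nondecreasing. Put $r_j=(8nJ)^j$. For small $\delta\in(0,1/(dN))$, let
$$B_j=\{r(y,1):r_j\le r\le(1+\delta)r_j,\ y\in x_j+[0,\delta]^d\}.$$
Let $\mu_N$ spread mass $1/r_j$ uniformly on each $B_j$. It assigns the remaining mass according to a full-support density with $\mathbb E[\mathbf 1\cdot\theta]\le1$.

Consider the menu whose $j$th option has allocation and price
$$\frac1{4n}\Big(2x_j,\ 4d-\|x_j\|^2+\frac{t_j}{N^2}\Big)\in[0,1]^n,\qquad\frac{r_j}{8nN^2}.$$
Type $r_j(x_j,1)$ values this allocation above that of any option $i<j$ by
$$\frac{r_j}{4n}\Big(\|x_j-x_i\|^2+\frac{t_j-t_i}{N^2}\Big)\ge\frac{r_j}{4nN^2}.$$
The same lower bound holds against the outside option. For small $\delta$, every type in $B_j$ therefore strictly prefers option $j$ to all cheaper options. Hence
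$$\mathrm{Rev}(\mu_N)\ge\frac{J}{8nN^2}=\frac{N^d}{8n}.\tag{6}$$

#### A.7.3 Completion of the Proof

For each $N$, fix a layout that either (A) has degree at most $n$ and is searchable for almost every type, or (B) has degree at most two. We show that its guarantee is $o(N^d)$. By (6), this proves both results.

**Step 1: Representative types.** In case (A), the types for whom a given vertex is a local maximum form a polyhedron. Discard the null set of types that belong to such a polyhedron with empty interior. Every other polyhedron is the closure of its interior, so by continuity its vertex is globally optimal throughout it. Assign each remaining type one of her global maxima.

In case (B), assign each type the end of a maximal strictly improving path from a fixed vertex labeled with the outside option.

In both cases, the assigned vertex is a local maximum with nonnegative utility. Choose $\theta_j\in B_j$ whose assigned option $(q_j,p_j)$ has the highest price. Write $\theta_j$ as a multiple of $(y_j,1)$, and put $L_j(y)=q_j\cdot(y,1)$. Note that $p_j\le\mathbf 1\cdot\theta_j\le4nr_j$.

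Call $j$ ***active*** if $p_j\ge r_j/J$, and put $\gamma_j=p_j/(4nr_j)\le1$. The guarantee is at most
$$1+\sum_j\frac{p_j}{r_j}\le2+4n\sum_{j\text{ active}}\gamma_j.\tag{7}$$
For active $j$ and any $i<j$,
$$p_i\le\mathbf 1\cdot\theta_i\le\frac{r_j}{2J}\le\frac{p_j}2.\tag{8}$$

**Step 2: Gaps.** In case (A), put all active indices in one class. In case (B), split them into at most two classes according to the first edge of the improving path.

Within a class in case (B), the paths are initial segments of one another. If $i<j$, then by (8) type $\theta_i$ has negative utility from option $j$, so her path does not contain it. The endpoints therefore appear in the order of their indices. Consequently, whenever $i<j\le l$ belong to one class, $\theta_l$ prefers option $j$ to option $i$ and to the outside option.

In either case, within a class, $\theta_j$ weakly prefers her option to all earlier options and to the outside option. With $L_0=0$, inequality (8) gives
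$$L_j(y_j)-L_i(y_j)\ge\frac{p_j}{4r_j}\ge\gamma_j$$
for $i=0$ and for all earlier $i$ in the class.

Fix a class, and let $\mathcal I(s)$ consist of its indices with $\gamma_j\ge s/N^2$. This set is empty for $s>N^2$. Otherwise Lemma 5 applies to it with $h=\sqrt s/N$, and part (a) gives
$$|\mathcal I(s)|/J\le\min\{1,Cs^{-(d+2)/2}\}.\tag{9}$$
We next show that $|\mathcal I(s)|/J\to0$ for each fixed $s>0$. Take $\lambda=N^{-1/2}$, which exceeds $h$ for large $N$. The bounds in Lemma 5(b) and (c) are then both $o(J)$.

**Step 3: Case (A).** Fix $j\in\mathcal I(s)$. A system of at most $n$ weak homogeneous linear inequalities in $\mathbb R^n$ has a nonzero solution: solve all but one of them as equations, and then choose the sign. So there is $u\ne0$ with $(q_j-q)\cdot u\ge0$ for every neighboring allocation $q$. Option $j$ is then locally optimal, and hence globally optimal, at every nonnegative point of the ray $\{\theta_j+\tau u:\tau\ge0\}$.

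The closed cone $\Gamma=\{r(y,1):r\ge0,\ \|y-y_j\|\le\lambda\}$ lies in $\mathbb R^n_+$ and contains $\theta_j$ in its interior.

Suppose that the ray meets the boundary of $\Gamma$. It cannot do so at the origin, because $p_j>0$. It therefore does so at a point $r(y',1)$ with $r>0$ and $\|y'-y_j\|=\lambda$. Option $j$ is optimal there and is more expensive than the earlier options and the outside option. So $j$ satisfies the condition in Lemma 5(b).

Otherwise, the ray stays in $\Gamma$, and $u$ is a positive multiple of some $(y',1)$ with $\|y'-y_j\|\le\lambda$. Letting $\tau\to\infty$ shows that $j$ satisfies the condition in Lemma 5(c). Hence $|\mathcal I(s)|=o(J)$.

**Step 4: Case (B).** If $\mathcal I(s)$ is nonempty, let $l$ be its largest index. By Step 2 and (8), $L_j(y_l)\ge L_i(y_l)$ for all $j\in\mathcal I(s)$ and all $i<j$ in $\mathcal I(s)\cup\{0\}$. Every $j$ with $\|y_j-y_l\|\ge\lambda$ therefore satisfies the condition in Lemma 5(b). At most $N^2(2\lambda N+3)^d=o(J)$ indices have $\|y_j-y_l\|<\lambda$. Again $|\mathcal I(s)|=o(J)$.

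**Step 5: Conclusion.** For each class,
$$N^{-d}\sum_j\gamma_j=\int_0^\infty\frac{|\mathcal I(s)|}{J}\,ds.$$
The bound in (9) is integrable because $d\ge1$. By dominated convergence, the integral tends to zero. By (7), the guarantee is $o(N^d)$. ∎
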